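# Tight memory bounds and convergence rates for energy mean-payoff games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an energy mean-payoff game, the first player must keep one accumulated weight nonnegative while securing a long-run average of a second weight. We determine, up to constant factors, the worst-case cost of his strategies in games with $n$ vertices and weights bounded by $W$, whenever $n$ exceeds a fixed polylogarithmic function of $W$. For a strict threshold, the required memory is $\Theta(n^6W^5)$. For a non-strict threshold, where infinite memory is needed, approaching the threshold within a small $\varepsilon$ takes memory $\Theta(n^4W^4/\varepsilon)$, and the best guarantee on the payoff deficit after $t$ steps is $\Theta\big(\sqrt{n^3W^4\log(nW)\,t}\big)$. For a fixed number of vertices, the memory for a strict threshold drops to $\Theta(W^3)$. We also compute the winner and the least initial credit in pseudo-polynomial time for both kinds of threshold.

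## 1 Introduction

Quantitative games on graphs model controllers that face an adversarial environment. An *energy* objective says that a resource is never exhausted. A *mean-payoff* objective says that the average reward is good enough. For either objective alone, memoryless strategies suffice [1, 11].

Bruyère, Hautem, Randour and Raskin [3] introduced *energy mean-payoff games*, which impose the two objectives on two different weights. Their main theorem places these games in co-NP. For a strict threshold, it gives a pseudo-polynomial algorithm and an exponential memory bound, by reduction to four-dimensional energy games. For a non-strict threshold, it shows that infinite memory is necessary and constructs a winning strategy. This leaves open how large a controller really has to be and how fast it can approach a non-strict threshold. It also gives no pseudo-polynomial algorithm in the non-strict case.

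**Main contributions.** We answer these questions in Theorems 3 and 8.

| | Obtained in [3] | This paper |
|---|---|---|
| Strict threshold: memory | exponential; pseudo-polynomial through [13] | $\Theta(n^6W^5)$ |
| Non-strict threshold: memory to lose at most $\varepsilon$ | through the strict case | $\Theta(n^4W^4/\varepsilon)$ |
| Non-strict threshold: deficit after $t$ steps | $o(t)$ | $\Theta\big(\sqrt{n^3W^4\log(nW)\,t}\big)$ |
| Running time | pseudo-polynomial for strict thresholds | $O(\lvert E\rvert\, n^6W^4)$ in all cases |

The upper bounds hold for all games and are achieved with the least possible initial credit. The lower bounds hold for every initial credit, and for all $n$ and $W$ with $n$ at least polylogarithmic in $W$. Some condition of this kind is necessary, since for each fixed $n\ge13$ the first bound becomes $\Theta(W^3)$. We do not determine the transition between these two regimes, and we do not claim that the running time is optimal.

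Both directions rest on exchanging energy for payoff at a rate $\lambda$, which we call a *slope*. Only $O((nW)^2)$ slopes matter. The first player can win by letting his energy level select the slope. Conversely, we build games that force him to distinguish $\Omega((nW)^2)$ ranges of slopes, and to count the energy exactly over a long stretch for each of them.

**Related work.** Reducing several dimensions to one by linear combinations is the hyperplane separation technique of Chatterjee and Velner [7]. Switching between memoryless strategies when a counter crosses a threshold goes back to Chaloupka [4] and to Jurdziński, Lazić and Schmitz [13]; see also [8]. We use both ideas. The strategies of [13] keep the counters within $(4nW)^{2(d+2)^3}$ in dimension $d$, and [3] applies that work with $d=4$. Using a stored quantity as a Lagrange multiplier is also familiar from queueing control [14].

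Dantam and Mayr [10] treat the strict objective in Markov decision processes, using a truncated energy counter and two modes. Their exponential lower bound is in terms of the size of the transition probabilities. The exponential lower bound of [6] needs unboundedly many dimensions. For the games considered here, the lower bound on finite memory in [3] is at most linear in $W$. Our lower-bound games use the classical simulation of circuits by announcements and challenges [5].

Recent work solves one-dimensional mean-payoff games in strongly polynomial time; see Comin [9] and the work of OpenAI on which it builds. Our theorems do not depend on this. With such a solver, our algorithm finds the winning vertices in $W^2n^{O(1)}$ arithmetic operations.

**Structure of the paper.** Section 2 fixes the definitions. Section 3 proves the upper bounds, and Section 4 the lower bounds.

## 2 Preliminaries

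**Game structures.** A game structure $G=(V,V_1,V_2,E,w)$ is a finite directed graph without dead ends. Player $\mathcal P_i$ moves at the vertices of $V_i$, and $w=(w_1,w_2):E\to\mathbb Z^2$ gives the weights. We write $n=|V|$, let $W\ge1$ bound the absolute values of the weights, and put
$$U=nW.$$
The weight $w(\pi)$ of a path is the sum of its edge weights, and $|\pi|$ is its number of edges. Every path decomposes into simple cycles and one simple path. Each of these has weight at most $U$ in absolute value in both dimensions. The prefix of length $t$ of a play $\rho$ is $\rho[0,t]$. Vectors are compared coordinatewise, and $\log$ is in base 2.

**Strategies.** As in [3], a strategy $\sigma$ of $\mathcal P_1$ is given by a Moore machine. At vertex $v$ with memory state $m$, the next state is $\mathrm{upd}(m,v)$, and if $v\in V_1$ the next vertex is $\mathrm{nxt}(m,v)$. The *memory size* is the number of states, which may be infinite. We write $G(\sigma)$ for the graph of pairs $(v,m)$ reachable from the initial pair.

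**Objectives.** The objective $\mathsf{Energy}(c)$, for an initial credit $c\in\mathbb N$, requires $c+w_1(\rho[0,t])\ge0$ for all $t$. We write $\underline{\mathsf{MP}}(\rho)$ and $\overline{\mathsf{MP}}(\rho)$ for the lower and upper limits of $w_2(\rho[0,t])/t$.

**Decision problems.** Let ${\sim}\in\{>,\ge\}$, called the *strict* and the *non-strict* case. The four problems of [3] ask whether $\mathcal P_1$ can ensure, for some $c$, both $\mathsf{Energy}(c)$ and $\underline{\mathsf{MP}}\sim0$, or both $\mathsf{Energy}(c)$ and $\overline{\mathsf{MP}}\sim0$. If so, the initial vertex is *winning*.

**One-dimensional games.** We use the following known result.

**Theorem 1** ([1, 2, 11]). *Consider an energy game with a single integer weight, bounded by $N$ in absolute value, and let $X$ be the set of vertices that $\mathcal P_1$ wins with some credit. One memoryless strategy of $\mathcal P_1$ wins from every vertex of $X$ with the least possible credit. This strategy and $X$ can be computed in $O(|E|nN)$ operations. Player $\mathcal P_2$ has a memoryless strategy under which all cycles reachable from $V\setminus X$ are negative.*

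For a slope $\lambda\ge0$ and a vector $u$, put $\ell_\lambda(u)=u_2+\lambda u_1$. For a path, put $\ell_\lambda(\pi)=\ell_\lambda(w(\pi))$. Player $\mathcal P_1$ wins the *$\lambda$-game* from $v$ if he has a memoryless strategy under which every simple cycle $C$ reachable from $v$ satisfies $\ell_\lambda(C)\sim0$. By [11], this is the same as winning the mean-payoff game with weight $\ell_\lambda$ and condition $\sim0$.

For $\lambda=p/q$, it is also the energy game with weight
$$n(qw_2+pw_1)-\eta, \tag{1}$$
where $\eta=1$ in the strict case and $\eta=0$ otherwise.

**Example 2** (from [3]). Take two vertices of $\mathcal P_1$ with self-loops $(1,-1)$ and $(-1,1)$, joined in both directions by edges of weight $(0,-1)$. The first loop wins the non-strict $\lambda$-game for $\lambda\ge1$, and the second for $\lambda\le1$. Alternating $B$ turns of each loop preserves the energy and loses $1/(B+1)$ in mean payoff. We will repeat this trade-off at many slopes within a single game.

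## 3 Upper bounds

**Theorem 3.** *For all four problems, the winning vertices and their least initial credits can be computed in $O(|E|n^2U^4)$ operations. From a winning vertex, $\mathcal P_1$ can satisfy the energy objective with the least initial credit and, in addition:*

1. *in the strict case, ensure $\underline{\mathsf{MP}}>0$ with memory $O(nU^5)$, and with memory $O(W^3)$ if $n$ is fixed;*
2. *in the non-strict case, for any given $\varepsilon\in(0,1]$, ensure $\underline{\mathsf{MP}}\ge-\varepsilon$ with memory $O(U^4/\varepsilon)$;*
3. *in the non-strict case, ensure $w_2(\rho[0,t])\ge-O\big(\sqrt{U^3W\log(2U)\,t}\big)$ for all $t$, and hence $\underline{\mathsf{MP}}\ge0$.*

We first reduce the game to finitely many slopes. We then combine the resulting memoryless strategies, and finally optimize the credit.

### 3.1 Reduction to finitely many slopes

Let $U=f_1>\dots>f_r=0$ be the fractions $p/q$ with $0\le p\le U$ and $1\le q\le U$. Thus $2\le r\le U^2+1$. Put $g_1=\Lambda=2U+1$. For $k\ge2$, let $g_k$ be the mediant of $f_{k-1}$ and $f_k$, obtained by adding numerators and adding denominators. Then
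$$g_1>f_1>g_2>\dots>g_r>f_r=0,$$
and all denominators are at most $2U$. We call these numbers the *test slopes*. For a simple cycle $C$, the affine function $\lambda\mapsto\ell_\lambda(C)$ either vanishes identically or has no nonnegative zero outside $\{f_1,\dots,f_r\}$.

The algorithm starts with $X=V$. While there is a test slope whose game on the subgraph $G[X]$ is lost by $\mathcal P_1$ from some vertices, it removes all those vertices from $X$. Throughout, $G[X]$ has no dead ends and $\mathcal P_2$ has no edge leaving $X$.

**Lemma 4.** *No removed vertex is winning, even for $\overline{\mathsf{MP}}\sim0$.*

*Proof.* On each removed set, let $\mathcal P_2$ play his memoryless strategy for the slope $\lambda$ that caused the removal. The play can leave this set only for a set removed earlier, so it eventually stays in one set. From then on, every simple cycle has $\ell_\lambda\le0$ in the strict case, and $\ell_\lambda<0$ in the non-strict case. If the energy is bounded below, then $w_2(\rho[0,t])\le\ell_\lambda(\rho[0,t])+O(1)$. Hence $\overline{\mathsf{MP}}\le0$, respectively $\overline{\mathsf{MP}}<0$. ∎

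For the rest of Section 3 we work in the final subgraph $G[X]$, where $\mathcal P_1$ wins the game of every test slope from every vertex.

Let $\delta\in[0,1]$. A *$\delta$-ladder* of height $K\ge1$ consists of slopes $\lambda_1>\dots>\lambda_{K+1}=0$ and memoryless strategies $\sigma_0,\dots,\sigma_K$ such that:

- for $1\le k\le K$, each simple cycle $C$ consistent with $\sigma_k$ has $\ell_\lambda(C)\ge\delta|C|$ for $\lambda\in\{\lambda_k,\lambda_{k+1}\}$;
- each simple cycle $C$ consistent with $\sigma_0$ has $\ell_{\lambda_1}(C)\ge\delta|C|$ and $w_1(C)\ge0$.

**Lemma 5.** *There is a $\delta$-ladder of height $K\le\min(U^2+1,n^n)$, with $\delta=1/(2Un)$ in the strict case and $\delta=0$ otherwise. Its strategy $\sigma_0$ can be any memoryless strategy winning the $\Lambda$-game from all vertices. Moreover, $1+\sum_k\lambda_k\le\Gamma$ for an integer $\Gamma=O(U^2\log(2U))$.*

*Proof.* The simple cycles of $\sigma_0$ have $w_1\ge0$, because $\Lambda>U$.

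In the strict case, take $K=r$ and $\lambda_k=g_k$ for $k\le r$, and let $\sigma_k$ win the $f_k$-game for $k\ge1$. Its simple cycles are positive at $f_k$, hence also at the neighbouring test slopes. There they are at least $1/(2U)\ge\delta|C|$. The condition on $\sigma_0$ holds since $\lambda_1=\Lambda$.

In the non-strict case, take $K=r-1$ and $\lambda_k=f_k$, and let $\sigma_k$ win the $g_{k+1}$-game. Its simple cycles are nonnegative at $g_{k+1}$, hence also at the neighbouring test slopes.

In both cases, $\sum_k\lambda_k\le\Lambda+\sum_{p,q\le U}p/q=O(U^2\log(2U))$. Finally, if $\sigma_j=\sigma_k$ with $1\le j<k$, we may delete the strategies and slopes with indices $j+1,\dots,k$. So $K$ can be made at most the number of memoryless strategies. ∎

### 3.2 Strategies from ladders

Fix such a ladder. Let $c(v)$ be the maximum of $-w_1(\pi)$ over the paths $\pi$ from $v$ consistent with $\sigma_0$. Then $0\le c(v)\le U$.

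**Proposition 6.** *For every integer $B\ge12U$ and every initial vertex $v_0$, there is a strategy with memory $O(nKB)$ all of whose plays $\rho$ satisfy the following for all $t$:*

- *if $\rho[0,t]$ ends in $v$, then $c(v_0)+w_1(\rho[0,t])\ge c(v)$;*
- $w_2(\rho[0,t])\ge(\delta-24UW/B)\,t-9B\Gamma$.

*Proof.* Put $\theta_k=(k+1)B$. The strategy keeps a *mode* $k\in\{0,\dots,K\}$, initially $0$, and a counter $e$, initially $c(v_0)$. In mode $k$ it plays $\sigma_k$. After an edge with first weight $x$, it replaces $e$ by $\min(e+x,\theta_K)$. It then increases the mode by one if $k<K$ and $e\ge\theta_{k+1}$. It decreases the mode by one if $k>0$ and $e\le\theta_{k-1}$.

In each mode the counter takes at most $2B$ values. The machine also stores the previous vertex, in order to know the weight of the last edge. This gives memory $O(nKB)$.

*Energy.* The true energy level is at least $e$. In mode $0$, the inequality $e\ge c(v)$ is preserved by the definition of $c$. In any other mode, $e>B$ before a move, so $e>B-W\ge U$ after it. This proves the first claim.

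*Payoff.* Put $w_2'=w_2-\delta$, so that $|w'_2|\le2W$ on each edge. By cycle decomposition, if $\pi$ is consistent with $\sigma_k$ and $\lambda$ is a slope attached to $\sigma_k$ in the ladder, then
$$w_2'(\pi)+\lambda w_1(\pi)\ge-(2+\lambda)U. \tag{2}$$

Cut $\rho[0,t]$ into *phases* at the changes of mode. Consider a phase $\pi$ that begins and ends with a change, is played in mode $k$, and leads to mode $k'$. Put $\lambda=\lambda_{\max(k,k')}$, which is attached to $\sigma_k$, and
$$Z=w'_2(\pi)+(k'-k)\lambda B.$$
We claim that
$$Z\ge-4(1+\lambda)U\qquad\text{and}\qquad W|\pi|\ge B-2W. \tag{3}$$

If $k<K$, then $w_1(\pi)$ is within $2W$ of $(k'-k)B$, and (3) follows from (2).

If $k=K$, the phase begins with $e=\theta_K$. Split it at the last moment at which $e=\theta_K$. The first part has $w_2'\ge-2U$, by (2) with slope $0$. In the second part the counter is never truncated, so $w_1$ is within $W$ of $-B$. Applying (2) to that part gives (3).

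Suppose that $Z<0$. Then (3) gives $2W|\pi|\ge|w_2'(\pi)|\ge\lambda B-4(1+\lambda)U$. Adding the second inequality of (3), we get
$$3W|\pi|\ge(1+\lambda)(B-6U)\ge(1+\lambda)B/2.$$
Together with (3), this shows that $Z\ge-24UW|\pi|/B$. The same bound is trivial when $Z\ge0$.

The terms $(k'-k)\lambda B$ telescope: each is the change in $B\sum_{j\le k}\lambda_j$. So the phases considered contribute at least $-24UWt/B-B\Gamma$ to $w_2'$.

The first and last phases remain. Such a phase has $w_2'\ge-2U$ if its mode is $K$. In a mode $k<K$ it has $w_1\le3B$, so (2) with $\lambda_{k+1}$ gives $w'_2\ge-4B\Gamma$. Summing proves the second claim. ∎

### 3.3 Least initial credits

In the strict case, take $B=96U^3$. Then $24UW/B=\delta/2$, so Proposition 6 gives $\underline{\mathsf{MP}}\ge\delta/2>0$.

In the non-strict case, play in epochs $j=0,1,\dots$ of length $4^jT$, where $T=144n\Gamma$. In epoch $j$, restart the strategy of Proposition 6 from the current vertex with $B=12U\cdot2^j$. By the first claim of that proposition, the energy level is always high enough to restart.

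Any prefix of epoch $j$ loses at most $(288+108)U\Gamma2^j$ in payoff. If step $t$ lies in epoch $j\ge1$, then $t\ge4^{j-1}T$. Summing over epochs gives
$$w_2(\rho[0,t])\ge-396\,U\Gamma\,2^{j+1}\ge-132\sqrt{UW\Gamma t}. \tag{4}$$
For $t\le T$ the final bound also holds, because $Wt\le W\sqrt{Tt}=12\sqrt{UW\Gamma t}$.

Thus every $v\in X$ is winning with credit $c(v)$, even for $\underline{\mathsf{MP}}\sim0$. Let $c^*(v)\le c(v)$ be the least winning credit for $\overline{\mathsf{MP}}\sim0$.

**Lemma 7.** *If $\sigma_0$ is the optimal strategy of Theorem 1 for the weight (1) with $\lambda=\Lambda$, then $c=c^*$.*

*Proof.* Call an edge $(v,v')$ of $G[X]$ *safe* if $c^*(v)+w_1(v,v')\ge c^*(v')$, and *tight* if equality holds. Let $\mathcal P_1$ follow a winning strategy from $v$ with credit $c^*(v)$. By Lemma 4 the play stays in $X$. As long as all edges so far have been tight, the energy level equals $c^*$ of the current vertex, so the next edge is safe.

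Hence the safe edges form a game structure $G^*$ containing all edges of $\mathcal P_2$. By restarting after each non-tight edge, $\mathcal P_1$ can ensure in $G^*$ that either infinitely many edges are non-tight or $\overline{\mathsf{MP}}\sim0$.

We claim that he wins the $\Lambda$-game on $G^*$ from every vertex. Otherwise, $\mathcal P_2$ has a memoryless strategy under which, from some vertex, no reachable simple cycle has $\ell_\Lambda\sim0$. A simple cycle of $G^*$ with a non-tight edge has $w_1\ge1$, hence $\ell_\Lambda>0$. So all reachable simple cycles are tight, have $w_1=0$, and fail $w_2\sim0$. Every resulting play then has finitely many non-tight edges and fails $\overline{\mathsf{MP}}\sim0$, a contradiction.

Put $\omega=\Lambda w_1+w_2-\eta/n$, which is the weight (1) divided by $n$. On simple paths, $|\omega-\Lambda w_1|\le U$. Paths of $G^*$ from $v$ have $w_1\ge-c^*(v)$. So a memoryless strategy winning the $\Lambda$-game on $G^*$ keeps $\omega\ge-\Lambda c^*(v)-U$ on all paths from $v$. By optimality, $\sigma_0$ does the same.

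Therefore, simple paths from $v$ consistent with $\sigma_0$ have
$$w_1\ge-c^*(v)-2U/\Lambda>-c^*(v)-1.$$
Since the cycles of $\sigma_0$ have $w_1\ge0$, we obtain $c(v)\le c^*(v)$. ∎

### 3.4 Proof of Theorem 3

By Lemma 4 and Section 3.3, the set of winning vertices is $X$. The algorithm solves $O(nU^2)$ energy games with weights $O(U^2)$, each in $O(|E|nU^2)$ operations. By Lemma 7, the least credits are the values $c(v)$, which are found by a shortest-path computation.

Item 1 follows from Proposition 6 with $B=96U^3$ and the bound on $K$ in Lemma 5. For item 2, take $B=\lceil24UW/\varepsilon\rceil$, which gives memory $O(nU^3W/\varepsilon)=O(U^4/\varepsilon)$. Item 3 is (4). ∎

## 4 Lower bounds

We now show that the three bounds on strategies in Theorem 3 are optimal.

**Theorem 8.** *There are constants $C_0,C_1>0$ with the following property. For all positive integers $n,W$ with $n\ge C_0(\log 2W)^{C_0}$, there are game structures $G^>$ and $G^\ge$ with at most $n$ vertices and weights bounded by $W$. Player $\mathcal P_1$ wins the strict problems in $G^>$ and the non-strict problems in $G^\ge$. With $U=nW$, every strategy that satisfies the energy objective from the initial vertex, with any credit, obeys the following bounds.*

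1. *If it ensures $\overline{\mathsf{MP}}>0$ in $G^>$, its memory size is at least $C_1nU^5$.*
2. *If it ensures $\overline{\mathsf{MP}}\ge-\varepsilon$ in $G^\ge$, its memory size is at least $C_1U^4/\varepsilon$, provided that $\varepsilon>0$ is below a threshold depending only on $n$ and $W$.*
3. *If it ensures $w_2(\rho[0,t])\ge-A\sqrt t-A'$ for all $t$ in $G^\ge$, with constants $A,A'\ge0$, then $A\ge C_1\sqrt{U^3W\log U}$.*

*Moreover, there are games with 13 vertices in which $\mathcal P_1$ wins the strict problems but needs memory $\Omega(W^3)$.*

We first show that certain intervals of slopes are costly for $\mathcal P_1$. We then construct games with $\Omega(U^2)$ such intervals.

### 4.1 Narrow intervals force memory

All games in this section contain the following *frame*, with integer parameters $L,\kappa\ge1$. Edges have weight $(0,0)$ unless stated otherwise.

- The initial vertex is a *hub* $h\in V_1$. It can be entered only through the *exit path*, a path without choices that starts at a vertex $\mathsf{out}$ and has weight $(-L,0)$.
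- For each sign $\varsigma\in\{+,-\}$, the hub has a successor $v^\varsigma\in V_1$. Its two successors are $\mathsf{out}$ and a vertex $\hat v^\varsigma\in V_2$.
- From $\hat v^\varsigma$, player $\mathcal P_2$ either enters a *body*, specified later, or takes a *detour* $\hat v^\varsigma\to o_i\to o'_j\to v^\varsigma$ with $i,j\in\{1,\dots,\kappa\}$ of his choice. The edge $(o_i,o'_j)$ has weight $(1,-1)$ if $i=j$, and $(0,1)$ otherwise. Each sign has its own detour vertices.

Fix $\varepsilon\ge0$ with $\varepsilon|V|\le1/5$, and let $w^\varepsilon$ be $w$ with $(0,\varepsilon)$ added on every edge.

An *$\varepsilon$-labelling* of a strategy $\sigma$ assigns a vector $\xi(z)\in\mathbb N\times\mathbb R_{\ge0}$ to each vertex $z$ of $G(\sigma)$, subject to two conditions:

- along each edge $z\to z'$, we have $\xi(z')\le\xi(z)+w^\varepsilon(z,z')$;
- every bounded set contains only finitely many distinct labels.

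A finite-memory strategy that ensures an energy objective and $\overline{\mathsf{MP}}\ge-\varepsilon$ has such a labelling. Indeed, all cycles of $G(\sigma)$ have $w^\varepsilon\ge(0,0)$. So we can label $z$ by the coordinatewise maximum of $-w^\varepsilon(\pi)$ over the paths $\pi$ from $z$.

**Definition 9.** An interval $I=[\alpha,\beta]$ with $2\le\alpha<\beta\le2\alpha$ is *$\varepsilon$-narrow* if there are vectors $u^+,u^-$ with
$$0<u_1^+\le L/20,\qquad 0<-u^-_1\le L/20,\qquad \ell_\alpha(u^+)=\ell_\beta(u^-)=0,$$
and a strategy of $\mathcal P_2$ under which every play from $h$ has one of the following two forms.

- It is unbounded below in some coordinate of $w^\varepsilon$.
- It returns to $h$. Up to the first return, it consists of $k\ge0$ cycles on one vertex $v^\varsigma$, each with $w^\varepsilon$-weight $u^\varsigma$, and of other edges whose total $w^\varepsilon$-weight $u$ satisfies $\ell_\lambda(u)\le-0.9\lambda L$ for all $\lambda\in I$. If $k\ge1$, the $k$ cycles are consecutive and directly follow the first edge $(h,v^\varsigma)$.

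We put $D(I)=\alpha L/(\beta-\alpha)$, so that $D(I)\ge L$.

**Proposition 10.** *Let $\sigma$ have an $\varepsilon$-labelling, and let $\mathcal I$ be a family of pairwise disjoint $\varepsilon$-narrow intervals contained in $[2,\bar\lambda]$.*

*(a) The memory size of $\sigma$ is at least $\frac\kappa2\sum_{I\in\mathcal I}\lfloor D(I)\rfloor$.*

*(b) The label $\xi_0$ of the initial vertex of $G(\sigma)$ satisfies $\ell_{\bar\lambda}(\xi_0)\ge\sum_{I\in\mathcal I}(\min I)\,D(I)$.*

*Proof.* For each $\lambda>0$, fix a vertex $z_\lambda$ of $G(\sigma)$ over $h$ whose label $(e_\lambda,p_\lambda)$ minimizes $\ell_\lambda$ among such vertices. Comparing two minimizers shows that, for $\lambda<\lambda'$,
$$e_\lambda\ge e_{\lambda'}\qquad\text{and}\qquad p_{\lambda'}-p_\lambda\ge\lambda(e_\lambda-e_{\lambda'}). \tag{5}$$

*Step 1: each interval forces a long stretch of energy.* Take $I=[\alpha,\beta]\in\mathcal I$, with midpoint $\mu$, half-length $\Delta$, and $D=D(I)$. Note that $\Delta D=\alpha L/2$ and $\ell_\mu(u^\varsigma)=\Delta|u_1^\varsigma|$.

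Starting at $z_\mu$, let $\mathcal P_2$ follow the strategy of Definition 9. Labels are nonnegative, so the play returns to $h$. By the minimality of $z_\mu$, its $w^\varepsilon$-weight up to the return has $\ell_\mu\ge0$. Thus $k\Delta|u^\varsigma_1|\ge0.9\alpha L$, that is,
$$k|u_1^\varsigma|\ge1.8D. \tag{6}$$

Suppose that $\varsigma=+$. The same path has $\ell_\alpha\le-0.9\alpha L$, so $\ell_\alpha(\xi(z_\alpha))\le\ell_\alpha(\xi(z_\mu))-0.9\alpha L$. We also have $\ell_\mu(\xi(z_\alpha))\ge\ell_\mu(\xi(z_\mu))$. Subtracting gives $\Delta(e_\alpha-e_\mu)\ge0.9\alpha L$, so $e_\alpha\ge e_\mu+1.8D$.

If $\varsigma=-$, the same argument with $\beta$ gives $e_\beta\le e_\mu-1.8D$. In either case, $e_\alpha-e_\beta\ge D$. Summing (5) over $\mathcal I$ and using $p_{\bar\lambda}\le\ell_{\bar\lambda}(\xi_0)$ proves (b).

*Step 2: along this stretch, $\mathcal P_1$ cannot exit.* Let $Q_I$ consist of the $\lfloor D\rfloor$ consecutive integers starting at $e_\mu$ if $\varsigma=+$, and of those ending at $e_\mu-1$ if $\varsigma=-$. By Step 1, $Q_I\subseteq[e_\beta,e_\alpha)$. By (5), the sets $Q_I$ are pairwise disjoint.

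After $j\le k$ of the cycles, the play of Step 1 is over $v^\varsigma$, with a label at most
$$\zeta^j=\xi(z_\mu)+(0,\varepsilon)+ju^\varsigma.$$
Given $e\in Q_I$, inequality (6) lets us choose $j\le k$ such that $\zeta^j_1\le e\le\zeta^j_1+L/20$ and $j|u_1^\varsigma|\le D+L/20$.

Among the vertices over $v^\varsigma$ with $\xi_1\le e$, let $z^\varsigma(e)$ be one minimizing $\xi_2$. We have just seen that such vertices exist. Moreover,
$$
\begin{aligned}
\ell_\mu(\xi(z^\varsigma(e)))&\le\zeta_2^j+\mu e\\
&\le\ell_\mu(\xi(z_\mu))+\varepsilon+\Delta(D+L/20)+\mu L/20\\
&\le\ell_\mu(\xi(z_\mu))+\varepsilon+0.6\mu L .
\end{aligned}
$$
Exiting would lower $\ell_\mu$ by at least $\mu L-\varepsilon|V|$ and reach the hub, contradicting the minimality of $z_\mu$. So at $z^\varsigma(e)$, the strategy moves to $\hat v^\varsigma$.

*Step 3: counting memory states.* One sign $\varsigma$ accounts for at least half of the integers in $\bigcup_IQ_I$. For each such integer $e$ and each $i\le\kappa$, play from $z^\varsigma(e)$ through $\hat v^\varsigma$ and $o_i$. Let $m(e,i)$ be the memory state on arrival at $o'_j$. It does not depend on $j$. We show that these states are all distinct.

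Suppose that $m(e,i)=m(e',i')$, where $(e,i)\ne(e',i')$ and $e\le e'$. Continue both paths through $o'_{i'}$ to $v^\varsigma$. They reach the same vertex $z$ of $G(\sigma)$.

The path from $z^\varsigma(e)$ gives $\xi_1(z)\le e$ if $i\ne i'$, and $\xi_1(z)\le e+1$ if $i=i'$. In both cases $\xi_1(z)\le e'$. The path from $z^\varsigma(e')$ gives
$$\xi_2(z)\le\xi_2(z^\varsigma(e'))-1+4\varepsilon<\xi_2(z^\varsigma(e')).$$
This contradicts the choice of $z^\varsigma(e')$, and proves (a). ∎

**Example 11.** Let $N\ge1$, $\kappa=1$ and $W=L=20(N+1)$, with a single edge as exit path. Each body is one vertex, with an edge back to $v^\varsigma$ of weight
$$u^+=(N+1,-2N-3)\qquad\text{or}\qquad u^-=(-N,2N+1).$$
Give the hub a further successor $d\in V_1$, with a self-loop $(-1,2)$ and an edge to $\mathsf{out}$. There are 13 vertices in all.

Put $\alpha=2+\frac1{N+1}$ and $\beta=2+\frac1N$. Player $\mathcal P_1$ can always reach the hub. He wins the strict $\lambda$-game at $d$ if $\lambda<2$, at $v^+$ if $\lambda>\alpha$, and at $v^-$ if $2\le\lambda<\beta$. By Section 3, he wins the strict problems.

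The interval $[\alpha,\beta]$ is $0$-narrow: $\mathcal P_2$ simply takes no detours. Since $D([\alpha,\beta])\ge2LN(N+1)$, the required memory is $\Omega(W^3)$.

### 4.2 Reading the digits of a slope

To obtain many narrow intervals, the game will read the binary digits of $\nu=1/\lambda$. It can compare $\nu$ only with fractions of small denominator, so some digits will be ambiguous. We show that this is rare.

Let $s\ge8$ be a multiple of 4, and put
$$H_i=2^{9+\lceil(s+i)/4\rceil}\quad(1\le i\le s),\qquad H=H_s=2^{9+s/2}.$$
Then $\sum_iH_i\le8H$.

For $x\in\{0,1\}^{i-1}$, consider the midpoint $\sum_{j<i}x_j2^{-j}+2^{-i}$ of the dyadic interval coded by $x$. Let $f^-(x)$ and $f^+(x)$ be the nearest fractions strictly below and strictly above this midpoint with denominator at most $H_i$.

A word $x_1\dots x_k$ is *certain* for $\nu$ if, for all $i\le k$,
$$x_i=1\ \Rightarrow\ \nu\ge f^+(x_1\dots x_{i-1}),\qquad x_i=0\ \Rightarrow\ \nu\le f^-(x_1\dots x_{i-1}).$$

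For $x\in\{0,1\}^s$, let $J_x$ be the set of $\nu\in[0,1]$ for which $x$ is certain. It is empty or a closed interval whose endpoints have denominators at most $H$. It lies in the dyadic interval of length $2^{-s}$ coded by $x$. The sets $J_x$ are pairwise disjoint.

A *window* is an interval $[y,2y]$ with $y=2^{-j}$ and $2\le j\le s/4$. A word $x\in\{0,1\}^s$ is *regular* if $J_x$ has positive length and lies in a window.

**Lemma 12.** *Each window $[y,2y]$ contains $J_x$ for at least $y2^{s-1}$ regular words $x$.*

*Proof.* If $\nu$ has no certain word of length $s$, then $\nu\in(f^-(x),f^+(x))$ for some $i\le s$ and some $x\in\{0,1\}^{i-1}$. For fixed $i$, we bound the measure of such $\nu$ in the window.

Call a closed interval between consecutive fractions of denominator at most $H_i$ a *gap*. By the basic property of Farey sequences, if its endpoints have denominators $p\le p'$, then $p+p'>H_i$ and its length is $1/(pp')$. This length is less than $2/(pH_i)$. It is also at most $1/H_i<y$, so every gap meeting the window lies in $(0,3y)$.

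Each interval $(f^-(x),f^+(x))$ is covered by at most two gaps containing the corresponding midpoint. There are at most $3y2^i$ midpoints in $(0,3y)$, so at most $6y2^i$ gaps are relevant. Those with $p>2^{i/2}$ have total length at most $12y2^{i/2}/H_i$.

For each $p\le2^{i/2}$, at most $3yp$ fractions in $(0,3y)$ have denominator $p$, and each is an endpoint of two gaps. The gaps with $p\le 2^{i/2}$ therefore also have total length at most $12y2^{i/2}/H_i$.

Summing over $i$, the uncovered part of the window has measure at most
$$24y\,2^{-9}\sum_{i\le s}2^{(i-s)/4}<y/2.$$
The lemma follows, because each $J_x$ has length at most $2^{-s}$ and the window is a union of dyadic intervals of that length. ∎

### 4.3 Games with many narrow intervals

For a fraction $f=q/p$ in lowest terms, write $\langle f\rangle=(q,-p)$. For $\lambda=1/\nu$,
$$\ell_\lambda(\langle f\rangle)=\lambda p\,(f-\nu). \tag{7}$$

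The games consist of *loops*, each associated with a function from binary words to vectors.

- For $1\le i\le s$, the *digit loops* $T_{i,0}$ and $T_{i,1}$ map $x\in\{0,1\}^{i-1}$ to $\langle f^+(x)\rangle$ and $-\langle f^-(x)\rangle$, respectively.
- The *final loops* $T^+$ and $T^-$ take $x\in\{0,1\}^s$. Let $[\varphi,\psi]=J_x$ if $x$ is regular, and $[\varphi,\psi]=[0,1]$ otherwise.
  - In $G^>$, their vectors are $\langle\psi\rangle$ and $-\langle\varphi\rangle$.
  - In $G^\ge$, let $\gamma$ be the mediant of $\varphi$ and $\psi$. Their vectors are $(q,-p)$ and $(-q,p)$, where $(q,-p)$ is the least positive integer multiple of $\langle\gamma\rangle$ with $p\ge H$. Thus $q\le p\le2H$.

These functions are computable in time polynomial in $s$, since the continued fraction algorithm finds $f^\pm$ (see [12, Section 5.1]). The vectors of each loop have a fixed sign pattern. So their binary expansion has the form $\sum_j g_j(x)\,u^{(j)}$, where:

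- the $u^{(j)}$ are the vectors $(2^a,0)$ and $(0,2^a)$, with the appropriate signs;
- $2^a\le H_i$ for the loops $T_{i,0},T_{i,1}$, and $2^a\le2H$ for the final loops;
- the bits $g_j(x)$ are the outputs of a circuit of size $s^{O(1)}$, made of NAND gates and constants.

**Loops.** Each loop has an *entry* vertex in $V_1$, with one edge to $\mathsf{out}$ and one edge towards its body. For $T^\varsigma$, the entry is $v^\varsigma$ and the body is entered from $\hat v^\varsigma$, as in the frame.

In the body, the indices $j$ are treated in order. Player $\mathcal P_2$ announces a bit $b$ by moving to a vertex $(j,b)\in V_1$. There $\mathcal P_1$ has two choices.

- He may *accept*, taking an edge of weight $b\,u^{(j)}$ to the next announcement, or back to the entry after the last index.
- He may *challenge*, moving to the vertex $[g_j=1-b]$ defined next.

A cycle from the entry through the whole body is a *round*.

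**Circuits.** Each loop has its own copy of its circuit, with vertices $[g=0]$ and $[g=1]$ for each gate $g$.

- If $g=\mathrm{NAND}(g',g'')$, then $[g=1]\in V_1$ has successors $[g'=0]$ and $[g''=0]$, while $[g=0]\in V_2$ has successors $[g'=1]$ and $[g''=1]$.
- For the $i$th input, $[g=b]$ is the entry of $T_{i,b}$.
- For a constant, $[g=b]$ is $\mathsf{out}$ if the equation is false. Otherwise it is a vertex $\top\in V_1$ with a self-loop $(0,1)$ and an edge to $\mathsf{out}$.

**Hub.** Besides $v^+$ and $v^-$, the hub has the successor $d$ of Example 11, whose self-loop we also count as a round. It further has successors $h_1,\dots,h_s\in V_2$. The successors of $h_i$ are the entries of $T_{i,0}$ and $T_{i,1}$.

**Weights and size.** Let $S$ be the sum of $|w_1|+|w_2|$ over all edges outside the detours and the exit path. Since $\sum_iH_i\le8H$, we have $2H\le S=O(H)$. Put $L=20S$.

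Finally, subdivide every edge whose weight exceeds $W$ in absolute value into a shortest possible path with weights of the same signs, bounded by $W$. This preserves $S$ and leaves the detours unchanged. The resulting games have
$$s^{O(1)}+O(H/W)+4\kappa \tag{8}$$
vertices.

**Lemma 13.** *Player $\mathcal P_1$ wins the strict problems in $G^>$ and the non-strict problems in $G^\ge$.*

*Proof.* By Section 3, it suffices that he wins every $\lambda$-game from every vertex. He can force a visit to $h$ from anywhere, so we start there. If $\lambda<2$, he stays in the loop at $d$. Let $\lambda\ge2$, and let $x_1\dots x_k$ be a longest word that is certain for $\nu=1/\lambda$.

Suppose that, for some $i\le k$, he wins from the entries of $T_{1,x_1},\dots,T_{i,x_i}$. By induction over gates, he then wins from every vertex $[g=b]$ that is true on the input $x_1\dots x_i$.

Consequently, he wins from the entry of any loop with $i$ inputs whose vector $u$ on this input has $\ell_\lambda(u)\sim0$. To do so, he accepts true announcements and challenges false ones. Either the play reaches a true gate vertex, or it consists of rounds of weight $u$ and of detours, which have $\ell_\lambda>0$.

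By (7) and induction on $i$, he therefore wins from the entry of $T_{i,x_i}$ for all $i\le k$.

If $k<s$, maximality gives $f^-(x_1\dots x_k)<\nu<f^+(x_1\dots x_k)$. Both digit loops of index $k+1$ then have positive vectors, so he wins from $h_{k+1}$.

If $k=s$, one of the final loops has $\ell_\lambda\sim0$. In $G^>$ this holds because $\varphi<\psi$, and in $G^\ge$ because the two vectors are opposite. ∎

**Lemma 14.** *Let $x$ be regular, with $J_x=[\varphi,\psi]$.*

*(a) In $G^>$, the interval $I_x=[1/\psi,1/\varphi]$ is $0$-narrow, and $D(I_x)\ge\varphi L2^s$.*

*(b) In $G^\ge$, for all sufficiently small $\varepsilon>0$, there is an $\varepsilon$-narrow interval $I'_x\subseteq I_x$ with $D(I'_x)\ge LH/(4\varepsilon|V|)$.*

*Proof.* Let $\mathcal P_2$ play as follows. He takes no detours and announces the true bits $g_j$ for the input $x$. From $h_i$ he moves to $T_{i,1-x_i}$. From a false gate vertex he moves to a false successor.

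All successors of a false gate vertex of $\mathcal P_1$ are false. So the play visits only false gate vertices. It never visits $\top$, and the only digit loops it enters are the $T_{i,1-x_i}$.

By (7) and the definition of $J_x$, the rounds of these digit loops have $\ell_\lambda\le0$ on $I_x$, and $\ell_\lambda<0$ in its interior. The same holds for the round at $d$, since $I_x\subseteq[2,\infty)$.

A challenge leads to $\mathsf{out}$ or to a loop with fewer inputs. Final loops are entered only from $h$. Thus a play that never returns to $h$ eventually repeats one round forever. Every round that can occur has a negative coordinate, also under $w^\varepsilon$, so such a play is unbounded below.

If the play returns to $h$, delete all complete rounds before the first return. What remains is a simple cycle containing the exit path. For $\lambda\ge2$, its $w^\varepsilon$-weight satisfies
$$\ell_\lambda\le\lambda S-\lambda L+\varepsilon|V|\le-0.9\lambda L.$$
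Also, the first coordinates of the final rounds have absolute value at most $2H\le L/20$.

For (a), take $u^+=\langle\psi\rangle$ and $u^-=-\langle\varphi\rangle$. The conditions on the endpoints of $I_x$ hold because $J_x$ lies in a window. We have $D(I_x)=L\varphi/(\psi-\varphi)\ge\varphi L2^s$.

For (b), let $n^+,n^-\le|V|$ be the lengths of the rounds of the two final loops. Their $w^\varepsilon$-weights are $u^+=(q,-p+\varepsilon n^+)$ and $u^-=(-q,p+\varepsilon n^-)$. Take
$$I'_x=\left[\frac{p-\varepsilon n^+}q,\ \frac{p+\varepsilon n^-}q\right].$$
As $\varepsilon\to0$, this interval shrinks to $1/\gamma$, which is interior to $I_x$. For small $\varepsilon$, it therefore lies in $I_x$, and the $w^\varepsilon$-weights of all non-final rounds have $\ell_\lambda\le0$ on it. So it is $\varepsilon$-narrow, and
$$D(I'_x)=\frac{L(p-\varepsilon n^+)}{\varepsilon(n^++n^-)}\ge\frac{LH}{4\varepsilon|V|}.\qquad∎$$

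### 4.4 Proof of Theorem 8

Take $\kappa=\lfloor n/8\rfloor$. Let $s$ be the largest multiple of 4 for which $H$ is at most a sufficiently small constant times $U$. If $C_0$ is large enough, then $s\ge8$ and the count (8) is at most $n$. We have
$$L=\Theta(H)=\Theta(U),\qquad 2^s=\Theta(U^2),\qquad s=\Theta(\log U).$$
By Lemma 13, $\mathcal P_1$ wins both games. The intervals $I_x$ of regular words are pairwise disjoint.

*Item 1.* By Lemma 12, at least $2^{s-3}$ regular words belong to the window $[1/4,1/2]$. By Lemma 14(a), each has $D(I_x)\ge L2^{s-2}$. Proposition 10(a) with $\varepsilon=0$ gives memory at least
$$\frac\kappa2\cdot2^{s-3}\cdot L2^{s-2}=\Omega(nU^5).$$

*Item 2.* With the same words, Lemma 14(b) and Proposition 10(a) give memory at least
$$\frac\kappa2\cdot2^{s-3}\left\lfloor\frac{LH}{4\varepsilon n}\right\rfloor=\Omega(U^4/\varepsilon).$$

*Item 3.* Let $c_0$ be the initial credit. Let $\varepsilon$ be the reciprocal of a large integer, and put $R=\lceil A^2/(4\varepsilon)+A'\rceil$. Represent the strategy by the machine that stores the entire history, and label a history $\pi$ by $(c_0,R)+w^\varepsilon(\pi)$. Since $A\sqrt t\le\varepsilon t+A^2/(4\varepsilon)$, these labels lie in $\mathbb N\times\varepsilon\mathbb N$. They form an $\varepsilon$-labelling.

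Each of the $s/4-1$ windows $[y,2y]$ supplies at least $y2^{s-1}$ intervals $I'_x$, all with $\min I'_x\ge1/(2y)$. Proposition 10(b) with $\bar\lambda=2^{s/4}$ gives
$$R+\bar\lambda c_0\ge\left(\frac s4-1\right)2^{s-2}\,\frac{LH}{4\varepsilon n}.$$
Multiplying by $\varepsilon$ and letting $\varepsilon\to0$, we obtain $A^2=\Omega(U^4\log U/n)=\Omega(U^3W\log U)$.

The last assertion of the theorem is Example 11. ∎

**Remark 15.** Some authors let the memory update read edges instead of vertices. In that model, Proposition 6 need not store the previous vertex, and Step 3 of Proposition 10 still applies with $i=j=1$. The tight memory bounds then become $\Theta(U^5)$ and $\Theta(U^3W/\varepsilon)$.
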